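\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbf{D}^{\mathrm b}}
\def\DD{\mathbf{D}}
\def\Dqc{\mathbf{D}_{\mathrm{qc}}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\Q{\mathcal{Q}}
\def\P{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Se}{\mathsf{S}}
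\newcommand{\sHom}{\mathscr{H}\kern-2pt om}
\newcommand{\TExt}{\widehat{\operatorname{Ext}}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\depth}{depth}

\title{Geometricity of residual categories of quadric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the residual category of a flat quadric bundle, away from characteristic $2$, is equivalent over the base to the twisted derived category of an algebraic space. In even relative dimension, the sufficient conditions of Cheng and Olander are also necessary. In odd relative dimension, the bundle has to be smooth. For a smooth total space we also decide when the algebraic space is a scheme. Over a smooth projective base, under a numerical condition on the discriminant, the same criteria govern arbitrary equivalences of triangulated categories. It follows that Xie's conjecture on quadric surface bundles is false, even if algebraic spaces are allowed. An explicit counterexample is a smooth divisor of bidegree $(1,2)$ in $\P^3\times\P^3$.
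\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A flat quadric bundle $p\colon\Q\to S$ of relative dimension $n-2$ comes with a semiorthogonal decomposition
\[
\D(\Q)=\langle \A_\Q,\ p^*\D(S)\otimes\O_{\Q/S}(1),\ \dots,\ p^*\D(S)\otimes\O_{\Q/S}(n-2)\rangle .
\]
Its first component is the \emph{residual category}, or Kuznetsov component, of $p$. The subject of this paper is the question of when $\A_\Q$ is a twisted derived category $\D(Y,\alpha)$.

Let $S_k\subset S$ be the locus where the fibers have corank at least $k$. If $n$ is even and $S_2=\emptyset$, one can take for $Y$ the discriminant double cover of $S$ \cite{kuzqfib,abb}. Xie treated quadric surface bundles with $S_2\neq\emptyset$ in two situations \cite[Theorems 4.2, 4.4, 5.10]{xie}. In the first, $S$ is integral, $S_2\ne S$, and $p$ has a section in its smooth locus. In the second, $\Q$ is smooth and $S$ is a smooth surface over an algebraically closed field of characteristic $0$; this extends earlier work in \cite{kuzline,mos}. She proposed the following.

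\begin{conj}[{\cite[Conjecture 1]{xie}}]
For a flat quadric surface bundle over an integral noetherian scheme $S$ with $S_2\neq S$ and $S_3=\emptyset$, the category $\A_\Q$ is the derived category of a twisted scheme.
\end{conj}

The most general positive result is due to Cheng and Olander. For $n$ even, let $\wt S_2\to S_2\setminus S_3$ be the \'etale double cover parametrizing the two families of maximal linear subspaces in a quadric of corank $2$.

\begin{known}[{\cite[Theorem A]{co}}]
Suppose that $n$ is even, $S_3=\emptyset$, $S_2$ contains no weakly associated point of $S$, and $\wt S_2\to S_2$ has a section. Then there are an algebraic space $Y$ proper over $S$, a Brauer class $\alpha$ on $Y$, and an $S$-linear equivalence between $\Dqc(Y,\alpha)$ and the residual category of $\Dqc(\Q)$.
\end{known}

Their space is a moduli space of spinor sheaves, and the section is used to construct it. We prove that no other construction can do better.

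{\renewcommand{\thetheorem}{\ref{main1}}
\begin{theorem}
There is an $S$-linear equivalence $\A_\Q\cong\D(Y,\alpha)$ for some twisted algebraic space $(Y,\alpha)$ over $S$ if and only if
\begin{enumerate}
\item $n$ is odd and $p$ is smooth, or
\item $n$ is even, $S_3=\emptyset$, $S_2$ contains no associated point of $S$, and $\wt S_2\to S_2$ has a section.
\end{enumerate}
In case {\rm(2)}, every such $Y$ is proper over $S$, is the discriminant double cover over $S\setminus S_2$, and has geometric fibers $\P^1$ over $S_2$.
\end{theorem}}

The ``if'' part is the known result; the rest is proved here. The conjecture asks for a scheme, which is a further restriction. Write $\wt S\to S$ for the discriminant double cover.

{\renewcommand{\thetheorem}{\ref{main2}}
\begin{theorem}
Suppose that $\Q$ and $S$ are smooth varieties, $n$ is even, and $(Y,\alpha)$ is as in Theorem \ref{main1}. Then $Y$ is a scheme if and only if the following holds for each closed point $s\in S_2$: either $s$ lies on a component of $S_2$ of codimension $2$ in $S$, or $\wt S$ is not $\mathbb Q$-factorial at the point over $s$.
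\end{theorem}}

The conjecture does not require the equivalence to be $S$-linear. Our third theorem removes this assumption. Let $q\colon\E\to\L$ be the quadratic form of $p$ and put
\begin{equation}\label{Mdef}
\M=\omega_S^{2}\otimes(\det\E^\vee)^{2}\otimes\L^n .
\end{equation}
If the generic fiber is smooth, then $\M=\O(2K_S+\Delta)$ for the discriminant divisor $\Delta$.

{\renewcommand{\thetheorem}{\ref{main3}}
\begin{theorem}
Suppose that $S$ is a smooth projective variety over $\kk$ and that $\M$ has non-zero degree on every integral curve in $S$. Let $(Y,\alpha)$ be a twisted algebraic space over $\kk$ such that $\D(Y,\alpha)\cong\A_\Q$ as $\kk$-linear triangulated categories. Then there are a morphism $Y\to S$ and an $S$-linear equivalence $\D(Y,\alpha)\cong\A_\Q$.
\end{theorem}}

These results disprove the conjecture over every field of characteristic different from $2$.

{\renewcommand{\thetheorem}{\ref{counter}}
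\begin{theorem}
The divisor $\Q\subset\P^3_t\times\P^3_x$ given by
\[
t_0(x_0^2+x_3^2)+2t_1(x_0x_1+x_2x_3)+t_2(x_1^2+x_3^2)+t_3(x_2^2+x_3^2)=0
\]
is smooth, and is a flat quadric surface bundle over $S=\P^3_t$ with $S_2\neq S$ and $S_3=\emptyset$. Its residual category is not equivalent, as a $\kk$-linear triangulated category, to the derived category of any twisted algebraic space over $\kk$.
\end{theorem}}

We now outline the proofs. An $S$-linear equivalence identifies each derived fiber of $Y\to S$ with a fiber of the even Clifford algebra. Modules over the latter are modules or supermodules over the exterior algebra of the radical $K$ of the form. We attach to every point of the fiber $Y_s$ a rank variety in $\P(K)$, in the sense of \cite{aah,bkn}. If $Y_s$ is infinite, these varieties partition $\P(K)$. One of them must then be finite, and Tate duality bounds the dimension of $Y_s$ by one. This forces $\dim K=2$ and $Y_s\cong\P^1$. The two indecomposable projective modules give complexes on this $\P^1$ whose slopes differ by one. Choosing the larger slope gives the section of $\wt S_2$. For Theorem \ref{main3} we adapt the point-object method of Bondal and Orlov \cite{bo}.

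As an application, Corollary \ref{linsys} settles the question for general linear systems of quadrics of any dimension in any number of variables. Non-projective small resolutions were already known to appear for webs of quadrics \cite{add,kuzline}. That fact alone does not exclude an equivalence with some other scheme, and for webs in eight variables such a scheme exists. The corollary also shows that the hypothesis on $\M$ in Theorem \ref{main3} cannot be dropped. Theorem \ref{main1} fails in characteristic $2$ (Remark \ref{char2}).

\medskip
\noindent\textbf{Convention.}
The field $\kk$ has characteristic different from $2$, and $S$ is a noetherian $\kk$-scheme, possibly non-reduced or reducible. Quadric bundles are flat and $n\geqslant3$. A \emph{twisted algebraic space over $S$} is an algebraic space $Y$, separated and of finite type over $S$, with a class $\alpha\in H^2_{\text{\'et}}(Y,\mathbb G_m)$. We do not consider stacks. An \emph{$S$-linear} equivalence is an equivalence of the natural enhancements as modules over $\Perf(S)$; Fourier--Mukai equivalences relative to $S$ are of this kind. Pull-backs and tensor products of complexes are derived.

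\section{Quadric bundles, Clifford algebras and rank varieties}
This section collects the algebra that we need. Most of it is standard, and we include short proofs.

\subsection{Even Clifford algebras}\label{cliffsec}
Let $q\colon\E\to\L$ be the quadratic form of $p$; it has rank $n$ and is non-zero at every point. Let $\B$ and $\B_1$ be the even and odd parts of its Clifford algebra. They are locally free over $\O_S$, and $\B_1\otimes_\B\B_1\cong\B\otimes\L$. By \cite[Theorem 4.2]{kuzqfib} and \cite[Theorem 2.2.1]{abb}, there is an $S$-linear equivalence
\begin{equation}\label{kuz}
\A_\Q\cong\D(S,\B),
\end{equation}
and likewise for quasi-coherent derived categories. This holds over any $S$, since the kernel commutes with base change and $p$ is locally pulled back from the universal bundle, whose base is smooth.

Suppose that $n$ is even. On $S_2\setminus S_3$ with its reduced structure, the radical $\K\subset\E$ is a subbundle of rank $2$, and $\E/\K$ is non-degenerate. The even Clifford algebra of $\E/\K$ is a quotient of $\B$ by a nilpotent ideal, and the spectrum of its center is the cover $\wt S_2$. So the two points of $\wt S_2$ over a geometric point $s$ correspond to the two simple $\B_s$-modules.

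A \emph{supermodule} is a $\ZZ/2$-graded module, and $\Pi$ denotes the change of parity.

\begin{lemma}\label{fiberalg}
Let $s\colon\Spec\kappa\to S$ be a geometric point. Let $K$ be the radical of $q_s$, and put $c=\dim K$, $r=n-c\geqslant1$ and $\Lambda=\Lambda^\bullet K$.

(1) If $r$ is odd, then $\B_s$ is a matrix algebra over $\Lambda$.

(2) If $r$ is even, then $\B_s$ is the algebra of even endomorphisms of $(\Lambda\oplus\Pi\Lambda)^{\oplus N}$, where $N=2^{r/2-1}$. Hence $\B_s$-modules are equivalent to $\Lambda$-supermodules.
\end{lemma}
\begin{proof}
The full Clifford algebra of a non-degenerate form of even rank is $\End(W)$ for a super vector space $W$. Adding the zero form on $K$ turns it into $\End_\Lambda(W\otimes\Lambda)$. This gives (2). If $r$ is odd, write $q_s=\langle1\rangle\perp q'$. Then $\B_s$ is the full Clifford algebra of $-q'$, which gives (1).
\end{proof}

\begin{lemma}\label{dual}
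If $n$ is even, then $\B^\vee\cong\B\otimes\det\E^\vee\otimes\L^{n/2}$ as bimodules. For every $n$, the bimodule $\B^\vee$ is invertible and $\B^\vee\otimes_\B\B^\vee\cong\B\otimes(\det\E^\vee)^2\otimes\L^n$.
\end{lemma}
\begin{proof}
Put $m=\lfloor n/2\rfloor$, and let $\B'=\B$ for $n$ even and $\B'=\B_1$ for $n$ odd. Let $\tau\colon\B'\to\det\E\otimes\L^{-m}$ be the top quotient of the standard filtration. The pairing $\tau(xy)$ between $\B$ and $\B'$ is perfect, since it induces the wedge pairing on the graded pieces.

Moreover $\tau(xy)=\tau(yx)$. It is enough to check this for the generic form, and hence in an orthogonal basis. There $\tau(e_Ie_J)$ vanishes unless $I$ and $J$ are complementary, in which case $e_Ie_J=e_Je_I$ because $|I|$ is even. Thus $\B^\vee\cong\B'\otimes\det\E^\vee\otimes\L^m$ as bimodules, and both claims follow.
\end{proof}

\subsection{Rank varieties}\label{ranksec}
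Let $\kappa$ be algebraically closed, let $K$ be a vector space of dimension $c\geqslant1$, and let $\Lambda=\Lambda^\bullet K$. Let $\C$ be the category of finite-dimensional $\Lambda$-supermodules and even maps. It has tensor products and duals, with $K$ acting by the Leibniz rule, and its unit is the trivial module $\one$. It is the module category of the Frobenius algebra $\Lambda\rtimes\ZZ/2$, whose Nakayama functor is $\Pi^c$.

In a complex $M$ of supermodules we choose signs so that the differential $d$ anticommutes with every $v\in K$. Then $d+v$ has square zero and is odd for the total parity. The \emph{rank variety} of $M\in\D(\C)$ is
\[
V(M)=\{[v]\in\P(K)\mid H(M,d+v)\neq0\};
\]
compare \cite{aah,bkn}. By semicontinuity it is closed, also in families. The K\"unneth formula gives
\[
V(M\otimes M')=V(M)\cap V(M'),\qquad V(M^\vee)=V(\Pi M)=V(M).
\]
We write $\TExt$ for morphisms in the quotient of $\D(\C)$ by the perfect complexes.

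\begin{lemma}\label{supp}
Let $M,M'\in\D(\C)$.

(1) $M$ is perfect if and only if $V(M)=\emptyset$.

(2) $\RHom_\C(M,M')$ is bounded if and only if $V(M)\cap V(M')=\emptyset$. In this case $\TExt^\bullet(M,M')=0$.
\end{lemma}
\begin{proof}
Let $v_j$ be a basis of $K$, let $x_j$ be the dual basis, and let $\Sigma=\Sym K^\vee$. The space $H=\Ext^\bullet_\Lambda(\kappa,M)$, including both parities, is the cohomology of the Koszul complex $(M\otimes\Sigma,\ d+\sum v_j\otimes x_j)$. This is a finite free $\ZZ/2$-graded complex over $\Sigma$ with fiber $(M,d+v)$ at $v\in K$. So $H$ is a finitely generated $\Sigma$-module, and its support in $K\setminus0$ is the cone over $V(M)$. Hence $V(M)=\emptyset$ if and only if $\dim H<\infty$. As $\Lambda$ is local and self-injective, this means that $M$ is perfect.

If $\dim H=\infty$, then some $x_j$ acts non-nilpotently on some homogeneous element. Since $x_j$ reverses parity, the even part $\Ext^\bullet_\C(\one,M)$ of $H$ is unbounded. Now (2) follows by applying the above to $M^\vee\otimes M'$.
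\end{proof}

We will use the long exact sequence of Tate cohomology \cite[\S6.2]{buch}. With the Tor groups written as duals of Ext groups, it reads
\begin{equation}\label{tate}
\Ext^{-i}_\C(M',\Pi^cM)^*\to\Ext^i_\C(M,M')\to\TExt^i(M,M')\to\Ext_\C^{-i-1}(M',\Pi^cM)^*.
\end{equation}

\begin{lemma}\label{ext1}
Suppose that $c$ is even and that $M\in\D(\C)$ has $\Ext^{<0}_\C(M,M)=0$ and $\End_\C(M)=\kappa$. If $V(M)$ is empty, then $\Ext^1_\C(M,M)=0$. If $V(M)$ is finite, then $\dim\Ext^1_\C(M,M)\leqslant1$.
\end{lemma}
\begin{proof}
By \eqref{tate}, we have $\Ext^1_\C(M,M)\cong\TExt^1(M,M)$ and $\dim\TExt^{-1}(M,M)\leqslant1$. The first claim follows from Lemma \ref{supp}.

For the second, choose $x\in K^\vee$ that does not vanish at any point of $V(M)$. Let $0\to\Pi\one\to C_x\to\one\to0$ be the extension on which $v$ acts through the scalar $x(v)$. Then $V(C_x)=\{x=0\}$, so $C_x\otimes M$ is perfect. Modulo perfect complexes we get $M\cong\Pi M[1]\cong M[2]$. Therefore $\TExt^1(M,M)\cong\TExt^{-1}(M,M)$.
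\end{proof}

\section{Fibers of geometric models}
In this section we find the possible fibers of a space $Y$ whose twisted derived category is $\A_\Q$. It is convenient to encode the equivalence by the image of $\B$.

\begin{defn}\label{model}
A \emph{model} of $\A_\Q$ is a twisted algebraic space $(Y,\alpha)$ with structure map $f\colon Y\to S$, together with a perfect $\alpha$-twisted complex $T$, such that
\begin{enumerate}
\item $Rf_*R\sHom(T,T)$ lies in degree $0$ and is isomorphic to $\B$ as an $\O_S$-algebra;
\item $T$ generates $\Dqc(f^{-1}(U),\alpha)$ for every affine open $U\subset S$.
\end{enumerate}
\end{defn}

By Proposition \ref{equiv}, such a $T$ exists if and only if there is an $S$-linear equivalence $\D(Y,\alpha)\cong\A_\Q$. We fix a model. Note that $T$ has full support, being a generator.

Let $U=\Spec R\subset S$ be an affine open and let $R'$ be an $R$-algebra. Let $X$ be the derived fiber product of $f^{-1}(U)$ and $\Spec R'$ over $U$. Since $X\to f^{-1}(U)$ is affine, the pull-back $T_X$ is a compact generator. Since $\B$ is flat, $\RHom(T_X,T_X)=\B\otimes R'$. Morita theory \cite{keller} gives an $R'$-linear equivalence
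\begin{equation}\label{bc}
\RHom(T_X,-)\colon\Dqc(X,\alpha)\xrightarrow{\ \cong\ }\DD(\B\otimes R').
\end{equation}
It identifies the perfect complexes and is compatible with further base change. Its inverse takes a bounded complex of finitely generated modules over a noetherian $\B\otimes R'$ to a pseudo-coherent complex, as one sees from a resolution by finite free modules.

\begin{lemma}\label{proper}
The morphism $f$ is proper.
\end{lemma}
\begin{proof}
Take $R'=R[t_1,\dots,t_m]$, so that $X$ is an ordinary algebraic space. Let $Z\subset X$ be closed, and choose a perfect complex $G$ on $X$ with support $Z$. The complex $M$ corresponding to $G\otimes T_X$ under \eqref{bc} is perfect over $\B\otimes R'$, and hence over $R'$. Apply \eqref{bc} to the residue field of a point of $\Spec R'$. It shows that the fiber of $M$ at this point vanishes exactly when $Z$ misses the corresponding fiber of $X$. So the image of $Z$ is the support of $M$, which is closed.

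Thus $f$ is closed after every base change of finite type. By the usual limit argument it is universally closed.
\end{proof}

Now let $s\colon\Spec\kappa\to S$ be a geometric point, and keep the notation of Lemma \ref{fiberalg}. Let $X$ be the derived fiber over $s$. Its classical truncation is the ordinary fiber $Y_s$, which is non-empty since $\B_s\neq0$. For $y\in Y_s(\kappa)$, let $P_y\in\D(\B_s)$ correspond to the twisted skyscraper sheaf $\kappa(y)$. The heart of $\Dqc(X,\alpha)$ is the category of twisted quasi-coherent sheaves on $Y_s$. Therefore
\begin{equation}\label{points}
\begin{gathered}
\RHom(P_y,P_{y'})=0\quad\text{for }y\neq y',\\
\Ext^{<0}(P_y,P_y)=0,\qquad\End(P_y)=\kappa,\qquad\Ext^1(P_y,P_y)\cong T_yY_s ,
\end{gathered}
\end{equation}
where $T_yY_s$ is the Zariski tangent space.

\begin{prop}\label{fibers}
One of the following holds.
\begin{enumerate}
\item $Y_s$ is finite, and either $c=0$, or $c=1$ and $n$ is even.
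\item $Y_s\cong\P^1_\kappa$, $c=2$, $n$ is even, and every $V(P_y)$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: finite fibers.} Suppose that $Y_s$ is finite. Then $X$ is a disjoint union of spectra of local connective dg algebras, and $\alpha$ is trivial on $X$. Consider the component through $y$. Let $a$ and $b$ be the lowest and highest degrees in which $T|_y$ has cohomology. By Nakayama's lemma, $T_X^\vee\otimes T_X$ has non-zero cohomology in degree $b-a$. So $a=b$, and on this component $T_X$ is a shift of a free module.

Hence $\B_s$ is a product of matrix algebras over commutative local rings. If $r$ is even and $c\geqslant1$, this is impossible, as $\B_s$ is then indecomposable with two simple modules. If $r$ is odd, then $\Lambda$ must be commutative, so $c\leqslant1$. This gives (1).

\smallskip
\emph{Step 2: parity.} From now on $Y_s$ is infinite. Note that $\RHom_\Lambda(M,M')\neq0$ for all non-zero $M,M'\in\D(\Lambda)$. Indeed, $\Lambda$ is local, so there is a non-zero map from the top cohomology of $M$ to the bottom cohomology of $M'$. By \eqref{points} and Lemma \ref{fiberalg}, $r$ is therefore even. Also $c\geqslant 1$, since a semisimple algebra has no infinite orthogonal family.

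We can now regard $P_y$ as an object of $\D(\C)$. Put $V_y=V(P_y)$. By \eqref{points} and Lemma \ref{supp}, the sets $V_y$ are pairwise disjoint. If $c$ were odd, then for $y\ne y'$ the sequence \eqref{tate} would give
\[
\Ext^i_\C(P_y,\Pi P_{y'})\cong\Ext^{-i}_\C(\Pi P_{y'},\Pi P_y)^*=0 .
\]
Both parities of $\RHom_\Lambda(P_y,P_{y'})$ would then vanish, which is impossible. So $c$ and $n$ are even.

\smallskip
\emph{Step 3: the $V_y$ partition $\P(K)$.} The space $Y_s$ is connected because $\B_s$ is indecomposable. As it is infinite, all its tangent spaces are non-zero. By Lemma \ref{ext1}, every $V_y$ is non-empty.

Let $[v]\in\P(K)$ and $M=\Lambda/v\Lambda$, so that $V(M)=\{[v]\}$. Let $F$ be the pseudo-coherent complex on $X$ corresponding to $M$. Suppose that $[v]$ lies in no $V_y$. Then $\RHom(F,\kappa(y))=\RHom_\C(M,P_y)$ is bounded for every closed point $y$. A pseudo-coherent complex with bounded derived fibers at all closed points is perfect. So $M$ is perfect, contrary to Lemma \ref{supp}. Hence the $V_y$ cover $\P(K)$.

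Next, the set
\[
\Gamma=\{(y,[v])\mid[v]\in V_y\}\subset Y_s\times\P(K)
\]
is closed. To see this, let $\Spec O\to Y_s$ be an \'etale chart on which $\alpha$ is trivial, and apply \eqref{bc} to the push-forward of its structure sheaf. The result is a complex of $\Lambda\otimes O$-supermodules whose fibers are the $P_y$. It is perfect over $O$, because $T$ is perfect. Truncating a projective resolution, we can represent it by a bounded complex with terms finite projective over $O$. Then semicontinuity applies.

Give $\Gamma$ the reduced structure. By Lemma \ref{proper}, the map $\Gamma\to\P(K)$ is proper, and we have shown that it is bijective on closed points. So it is finite, and $\Gamma$ is an irreducible projective variety of dimension $c-1$. The map $\Gamma\to Y_s$ is surjective with fibers $V_y$.

\smallskip
\emph{Step 4: dimension count.} By Step 3, $Y_s$ is irreducible, say of dimension $e$ with $1\leqslant e\leqslant c-1$, and $\dim V_y\geqslant c-1-e$ for all $y$. Choose a closed subset $D\subset Y_s$ of dimension $e-1$ and a closed point $y\notin D$. The union of the $V_{y'}$ for $y'\in D$ is closed in $\P(K)$ and has dimension at least $c-2$. It therefore contains a hypersurface, and it is disjoint from $V_y$. So $V_y$ is finite, which forces $e=c-1$. By Lemma \ref{ext1}, we have $e\leqslant\dim T_yY_s\leqslant1$. Thus $e=1$ and $c=2$.

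Now every $V_y$ is a proper closed subset of $\P^1$, so all tangent spaces of $Y_s$ have dimension one. Hence $Y_s$ is a smooth proper connected curve. It is dominated by $\Gamma$, which is purely inseparable over $\P^1$ and thus rational. By L\"uroth's theorem, $Y_s\cong\P^1$.
\end{proof}

\section{Quadric bundles over a noetherian base}
This section contains the proof of the general criterion. We keep the model $(Y,\alpha,T)$ and assume, until Theorem \ref{main1}, that $n$ is even. By Proposition \ref{fibers}, $S_3$ is empty and the geometric fibers of $f$ over $S_2$ are projective lines.

\begin{prop}\label{ass}
The locus $S_2$ contains no associated point of $S$.
\end{prop}
\begin{proof}
Let $s\in S$, $R=\O_{S,s}$ and $Y'=Y\times_S\Spec R$. Let $y$ be a closed point of the fiber over $s$, and let $F$ be a non-zero twisted sheaf of finite length supported at $y$. The untwisted complex $T^\vee\otimes F$ and the complex $P=\RHom(T,F)$ both have cohomology of finite length. Their top cohomology lies in the same degree $b$.

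By Lemma \ref{dual}, $\B\otimes R$ is isomorphic to its $R$-dual as a module over itself. Together with \eqref{bc}, this gives
\[
\RHom_{Y'}(T^\vee\otimes F,\O_{Y'})\cong\RHom_{Y'}(F,T)\cong\RHom_{\B\otimes R}(P,\B\otimes R)\cong\RHom_R(P,R).
\]
The lowest non-zero cohomology of the left side is in degree $\depth\O_{Y',y}-b$, where the local ring is taken in the \'etale topology. That of the right side is in degree $\depth R-b$. So $\depth\O_{Y',y}=\depth R$.

If $s\in S_2$ were associated, then all the infinitely many closed points of the fiber would be associated points of $Y'$. This is impossible, as $Y'$ is noetherian.
\end{proof}

\begin{prop}\label{split}
The cover $\wt S_2\to S_2$ has a section.
\end{prop}
\begin{proof}
Let $\tilde s$ be a geometric point of $\wt S_2$ over $s$, and let $X$ be the derived fiber of $f$ over $s$. The point $\tilde s$ selects one of the two simple $\B_s$-modules. Let $T_+$ be the perfect complex on $X$ corresponding to its projective cover, and define $T_-$ in the same way from the other simple module. The complex $T_-^\vee\otimes T_+$ is untwisted, and we put
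\[
\epsilon(\tilde s)=\deg\,(T_-^\vee\otimes T_+)|_{Y_s}.
\]
This number does not change under extension of $\kappa$, so $\epsilon$ is a function on the underlying set of $\wt S_2$. It takes opposite values at the two geometric points over $s$.

We claim that $\epsilon(\tilde s)=\pm1$. Since $H^2_{\text{\'et}}(\P^1_\kappa,\mathbb G_m)=0$, we can fix a trivialization of $\alpha$ on $Y_s$. Every line bundle on $Y_s$ then extends to a twisted line bundle on $X$, because the obstructions along the Postnikov tower of $X$ lie in the groups $H^{i+2}(Y_s,\pi_i\O_X)=0$. Therefore the map
\[
\ZZ[T_+]\oplus\ZZ[T_-]=K_0(\Perf(X,\alpha))\longrightarrow K_0(\P^1)\cong\ZZ^2
\]
given by rank and degree is surjective, and so has determinant $\pm1$.

The ranks of $T_+$ and $T_-$ are the Euler characteristics of the two parity components of $P_y$. They are equal, since for $[v]\notin V(P_y)$ the operator $d+v$ is exact and is odd for the total parity. If $\rho$ is the common rank, then $\epsilon(\tilde s)=\rho(\deg T_+-\deg T_-)$ is, up to sign, the determinant above. This proves the claim.

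Next we show that $\epsilon$ is invariant under specialization. Any specialization in $\wt S_2$ is realized by a map $\Spec O\to\wt S_2$ with $O$ a discrete valuation ring. This map gives a central idempotent in the even Clifford algebra of $(\E/\K)\otimes O$. Lift it through the nilpotent kernel to an idempotent $e\in\B\otimes O$. By \eqref{bc}, the pull-back of $T$ splits as $eT\oplus(1-e)T$. The untwisted perfect complex $G=((1-e)T)^\vee\otimes eT$ restricts to $(T_-^\vee\otimes T_+)^{\oplus N^2}$ on both geometric fibers, with $N$ as in Lemma \ref{fiberalg}.

Let $W$ be the schematic closure of the generic fiber in $Y\times_S\Spec O$. It is flat and proper over $O$. Its special fiber is a one-dimensional closed subspace of a smooth geometrically connected curve, so it is the whole special fiber. Since $\det G|_W$ has the same degree on the two fibers, $\epsilon$ takes the same value at the two points.

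Hence $\epsilon$ is constant on the irreducible components of the noetherian scheme $\wt S_2$, and so is locally constant. The open and closed subscheme $\{\epsilon=1\}$ is finite \'etale of degree one over $S_2$.
\end{proof}

\begin{theorem}\label{main1}
Let $p\colon\Q\to S$ be a flat quadric bundle of relative dimension $n-2\geqslant1$ over a noetherian $\kk$-scheme. There is an $S$-linear equivalence $\A_\Q\cong\D(Y,\alpha)$ for some twisted algebraic space $(Y,\alpha)$ over $S$ if and only if
\begin{enumerate}
\item $n$ is odd and $p$ is smooth, or
\item $n$ is even, $S_3=\emptyset$, $S_2$ contains no associated point of $S$, and $\wt S_2\to S_2$ has a section.
\end{enumerate}
In case {\rm(2)}, every such $Y$ is proper over $S$, is the discriminant double cover over $S\setminus S_2$, and has geometric fibers $\P^1$ over $S_2$.
\end{theorem}
\begin{proof}
In case (1), $\B$ is an Azumaya algebra and we take $Y=S$. In case (2), the theorem of Cheng and Olander gives an equivalence of quasi-coherent derived categories. Proposition \ref{equiv} then gives an equivalence of bounded derived categories.

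Conversely, an equivalence gives a model by Proposition \ref{equiv}. If $n$ is odd, Proposition \ref{fibers} shows that all fibers of $p$ are smooth. If $n$ is even, (2) follows from Propositions \ref{fibers}, \ref{ass} and \ref{split}.

Finally, $f$ is proper with the stated fibers over $S_2$, and it is finite over $S\setminus S_2$, by Lemma \ref{proper} and Proposition \ref{fibers}. By Lemma \ref{center}, $f_*\O_Y$ is the center of $\B$. Over $S\setminus S_2$, the spectrum of the center is the discriminant double cover.
\end{proof}

\section{Quadric bundles with smooth total space}
In this section $\Q$ and $S$ are smooth varieties over $\kk$, $n$ is even, and $(Y,\alpha,T)$ is a model. We determine when $Y$ is a scheme.

By \eqref{kuz}, $\D(Y,\alpha)$ embeds fully faithfully in $\D(\Q)$. So all its objects are perfect, by the criterion (P) in Appendix \ref{app}. Hence $Y$ is regular.

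The generic fiber of $p$ is a regular quadric, so it is smooth. The center of $\B$ is then locally free of rank $2$ \cite[Lemma 1.6.1]{abb}, and its spectrum is $\wt S$. By Lemma \ref{center}, the Stein factorization of $f$ is a map $g\colon Y\to\wt S$. Thus $\wt S$ is normal, and every component of $Y$ dominates $S$. The map $g$ is an isomorphism over $S\setminus S_2$. Over each $s\in S_2$ there is a single point $\tilde s\in\wt S$, and the fiber $Y_s$ is a smooth conic.

\begin{lemma}\label{pic}
Let $s\in S_2$ and $Y'=Y\times_S\Spec\O_{S,s}$.

(1) The degree on $Y_s$ defines an injection $\Pic(Y')\to\ZZ$.

(2) $Y$ is a scheme over some open neighborhood of $s$ if and only if $\Pic(Y')\neq0$.
\end{lemma}
\begin{proof}
(1) Let $L$ have degree zero, so that $L|_{Y_s}$ is trivial. Let $\mathfrak m\subset\O_{S,s}$ be the maximal ideal. The sheaves $\mathfrak m^iL/\mathfrak m^{i+1}L$ are globally generated on a curve of genus zero, so they have no $H^1$. By the theorem on formal functions, a trivializing section of $L|_{Y_s}$ lifts to $Y'$. The lift vanishes nowhere, since $Y'$ is proper over a local scheme.

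(2) If $\Pic(Y')\neq0$, then by (1) some line bundle is ample on $Y_s$. It extends to a relatively ample line bundle over a neighborhood of $s$, and $Y$ is a scheme there.

Conversely, let $Y'$ be a scheme and let $y\in Y_s$ be a closed point. Lift a uniformizer of $\O_{Y_s,y}$ to $u\in\O_{Y',y}$. The closure of a component of $\{u=0\}$ is a prime divisor that meets $Y_s$ and does not contain it. It is Cartier because $Y'$ is regular, and it has positive degree.
\end{proof}

\begin{theorem}\label{main2}
Suppose that $\Q$ and $S$ are smooth varieties, $n$ is even, and there is an $S$-linear equivalence $\A_\Q\cong\D(Y,\alpha)$. Then $Y$ is a scheme if and only if the following holds for each closed point $s\in S_2$: either $s$ lies on a component of $S_2$ of codimension $2$ in $S$, or $\O_{\wt S,\tilde s}$ is not $\mathbb Q$-factorial.
\end{theorem}
\begin{proof}
The fibers of $f$ over $S_2$ are irreducible curves. So the $g$-exceptional prime divisors are the preimages of the components of $S_2$ of codimension $2$. Let $k$ be the number of these components through $s$. As $Y'$ is regular and $\wt S$ is normal, push-forward of divisors gives an exact sequence
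\[
0\to\ZZ^{k}\to\Pic(Y')\to\Cl(\O_{\wt S,\tilde s})\to0 .
\]
By Lemma \ref{pic}(1), $\Pic(Y')$ is torsion-free. It is therefore non-zero if and only if $k>0$ or $\Cl(\O_{\wt S,\tilde s})$ is not torsion. Since $f$ is finite over $S\setminus S_2$, the theorem follows from Lemma \ref{pic}(2).
\end{proof}

\section{Quadric bundles over projective bases}
We now turn to equivalences that are not assumed to respect $S$. In this section $S$ is a smooth projective variety of dimension $d$, and the line bundle $\M$ of \eqref{Mdef} has non-zero degree on every integral curve. The total space $\Q$ may be singular. Let $(Y,\alpha)$ be a twisted algebraic space over $\kk$, and let
\[
\Phi\colon\D(Y,\alpha)\to\D(S,\B)
\]
be a $\kk$-linear exact equivalence. It preserves perfect complexes, by (P) in Appendix \ref{app}.

For a closed point $y\in Y$, let $F_y$ be the unique simple twisted sheaf supported at $y$. By Nakayama's lemma, $y$ lies in the support of $F\in\D(Y,\alpha)$ if and only if $\RHom(F,F_y)\neq0$. Supports in $\D(S,\B)$ are detected by simple modules in the same way.

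\begin{lemma}\label{ptobj}
For every closed point $y\in Y$, the complex $\Phi(F_y)$ is supported at a single closed point $\varphi(y)\in S$.
\end{lemma}
\begin{proof}
By Lemma \ref{dual}, the functor $\Se=-\otimes_\B\B^\vee\otimes\omega_S[d]$ is an autoequivalence of $\D(S,\B)$, and $\Se^2\cong-\otimes\M[2d]$. For $G$ perfect and $F$ arbitrary, Serre duality gives $\Hom(G,F)^*\cong\Hom(F,\Se G)$. Replacing $G$ by $\Se^{-1}G$, we get
\[
\Hom(G,\Se F)\cong\Hom(F,G)^*.
\]
We transport $\Se$ to $\D(Y,\alpha)$ by $\Phi$.

Let $y'\neq y$ be a closed point, and let $G$ be a perfect twisted complex with support $\{y'\}$. Then $\RHom(F_y,G)=0$, so $\RHom(G,\Se F_y)=0$. Hence $\Se F_y$ is supported at $y$.

Like $F_y$, the object $\Se F_y$ has no negative self-extensions, and its endomorphisms form a division ring. Its top cohomology surjects onto $F_y$, and $F_y$ embeds in its bottom cohomology. The resulting non-zero map from $\Se F_y$ to a shift of itself must have degree zero and be invertible. So $\Se F_y\cong F_y[j]$ for some $j$.

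For $P=\Phi(F_y)$ we obtain $P\otimes\M[2d]\cong P[2j]$. Boundedness forces $j=d$. So every cohomology sheaf $H$ of $P$ satisfies $H\otimes\M\cong H$. Suppose that the support of $H$ contains an integral curve $C$. Pull $H$ back to the normalization of $C$ and divide by torsion. We get a non-zero vector bundle that is invariant under tensoring with $\M$. Then $\deg\M|_C=0$, which is excluded. Hence $P$ has finite support. The support is one point because $P$ is indecomposable.
\end{proof}

\begin{theorem}\label{main3}
Suppose that $S$ is a smooth projective variety over $\kk$ and that $\M$ has non-zero degree on every integral curve in $S$. Let $(Y,\alpha)$ be a twisted algebraic space over $\kk$ such that $\D(Y,\alpha)\cong\A_\Q$ as $\kk$-linear triangulated categories. Then there are a morphism $f\colon Y\to S$ and an $S$-linear equivalence $\D(Y,\alpha)\cong\A_\Q$. In particular, Theorems \ref{main1} and \ref{main2} apply to $Y$.
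\end{theorem}
\begin{proof}
For a closed subset $Z\subset S$, choose a perfect complex $G_Z$ on $S$ with support $Z$. Let $Y_Z\subset Y$ be the support of $\Phi^{-1}(\B\otimes G_Z)$. A closed point $y$ lies in $Y_Z$ if and only if $\RHom_S(G_Z,\Phi F_y)\neq0$, that is, if and only if $\varphi(y)\in Z$.

We claim that $F\in\D(Y,\alpha)$ is supported on $Y_Z$ if and only if $\Phi F$ is supported on $Z$. Suppose that $\Phi F$ is supported on $Z$. If $y$ is a closed point in the support of $F$, then $\RHom(\Phi F,\Phi F_y)\neq0$, so $\varphi(y)\in Z$. Conversely, suppose that $F$ is supported on $Y_Z$, and let $M$ be a simple $\B$-module at a closed point $s\notin Z$. By the implication just proved, $\Phi^{-1}M$ is supported on $Y_{\{s\}}$, which is disjoint from $Y_Z$. So $\RHom(\Phi F,M)=0$. The claim follows.

For an open $U\subset S$, put $Y^U=Y\setminus Y_{S\setminus U}$. Checking on closed points, we see that the $Y^U$ with $U$ affine cover $Y$, and that $Y^{U\cap U'}=Y^U\cap Y^{U'}$. By the claim, $\Phi$ induces equivalences of Verdier quotients
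\[
\Phi_U\colon\D(Y^U,\alpha)\to\D(U,\B),
\]
compatible with restriction. They preserve perfect complexes by (P).

Let $T=\Phi^{-1}(\B)$ and let $U$ be affine. Then $T|_{Y^U}$ has endomorphism algebra $\B(U)$ and no other self-extensions. It classically generates $\Perf(Y^U,\alpha)$, and so generates $\Dqc(Y^U,\alpha)$. By Lemma \ref{center}, $H^0(Y^U,\O_Y)$ is the center of $\B(U)$. The inclusion of $\O_S(U)$ in the center defines a morphism $Y^U\to U$. These morphisms are compatible with restriction and glue to $f\colon Y\to S$.

For closed $y$, the point $f(y)$ is closed and lies in every affine neighborhood of $\varphi(y)$. So $f(y)=\varphi(y)$ and $f^{-1}(U)=Y^U$. By construction, the isomorphisms $\End(T|_{Y^U})\cong\B(U)$ are $\O_S(U)$-linear. Hence $(Y,\alpha,T)$ is a model, and Proposition \ref{equiv} completes the proof.
\end{proof}

\section{Examples}
We begin with the counterexample to the conjecture, and then treat general linear systems of quadrics.

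\begin{theorem}\label{counter}
The divisor $\Q\subset\P^3_t\times\P^3_x$ given by
\[
t_0(x_0^2+x_3^2)+2t_1(x_0x_1+x_2x_3)+t_2(x_1^2+x_3^2)+t_3(x_2^2+x_3^2)=0
\]
is smooth, and is a flat quadric surface bundle over $S=\P^3_t$ with $S_2\neq S$ and $S_3=\emptyset$. Its residual category is not equivalent, as a $\kk$-linear triangulated category, to the derived category of any twisted algebraic space over $\kk$.
\end{theorem}
\begin{proof}
Here $\M=\O(-4)$. By Theorems \ref{main1} and \ref{main3}, the last statement will follow once $\wt S_2\to S_2$ is shown to have no section. This and the other statements can be checked over $\bar\kk$.

The four quadrics are linearly independent, so $p$ is flat. At a common zero we would have $x_0^2=x_1^2=x_2^2=-x_3^2$ and $(x_0x_1)^2=(x_2x_3)^2$. This gives $x_3^4=-x_3^4$, so all $x_i$ vanish. Thus $\Q$ is a $\P^2$-bundle over $\P^3_x$, and is smooth.

The form is the orthogonal sum of
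\[
q_1=t_0x_0^2+2t_1x_0x_1+t_2x_1^2,\qquad q_2=t_3x_2^2+2t_1x_2x_3+(t_0+t_2+t_3)x_3^2 .
\]
The form $q_1$ vanishes only at $(0:0:0:1)$, where $q_2=x_2^2+x_3^2$. The form $q_2$ vanishes only at $(1:0:-1:0)$, where $q_1=x_0^2-x_1^2$. Hence $S_3=\emptyset$, and $S_2$ consists of these two points and the curve
\[
C=\{t_1^2-t_0t_2=t_1^2-t_3(t_0+t_2+t_3)=0\}.
\]
The pencil of quadrics defining $C$ has discriminant proportional to $\lambda\mu(\lambda+\mu)(\lambda-\mu)$. Its roots are distinct, so $C$ is a smooth curve of genus one.

At the generic point of $C$ the form is isomorphic to $\langle t_0,t_3,0,0\rangle$. So over $C$, the cover $\wt S_2$ is obtained by adjoining a square root of $-t_0/t_3$. Put $a=(0:0:1:0)$, $b=(0:0:1:-1)$ and $b'=(1:0:0:0)$. On $C$ we have $\operatorname{div}(t_0)=2a+2b$ and $\operatorname{div}(t_3)=2a+2b'$. If $-t_0/t_3$ were a square, then $b-b'$ would be principal. This is impossible on a curve of genus one.
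\end{proof}

\begin{remark}
Let $\kk$ be algebraically closed of characteristic $0$. By \cite[Theorem 5.10]{xie}, a counterexample with $\Q$ and $S$ smooth needs $\dim S\geqslant3$. So the base above has the least possible dimension.

With $\Q$ singular, the conjecture already fails over a surface. Let $S=C\times C'$ be a product of curves of genus at least $2$. Let $\eta$ be a line bundle of order two on $C$, let $N$ be an ample line bundle on $C'$, and let $h$ be a non-zero section of $N^2$. Consider the form $x^2-y^2+h(z^2+w^2)$ on $\O\oplus\eta\oplus N^{-1}\oplus N^{-1}$. Then $S_3=\emptyset$, $S_2=C\times\{h=0\}$, and $\M$ is ample. The cover $\wt S_2$ is the one defined by $\eta$, so it has no section.
\end{remark}

\begin{cor}\label{linsys}
Let $\kk$ be algebraically closed of characteristic $0$, and let $\Q\to\P^m$ be a general linear system of quadrics in $n\geqslant3$ variables, with $m\geqslant1$. As a $\kk$-linear triangulated category, $\A_\Q$ is the derived category of
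\begin{enumerate}
\item a twisted algebraic space if and only if $n$ is even and either $m\leqslant3$ or $n=2m+2$;
\item a twisted scheme if and only if $n$ is even and either $m\leqslant2$ or $n=2m+2$.
\end{enumerate}
\end{cor}
\begin{proof}
If $n=2m+2$, then $\A_\Q$ is the derived category of the base locus of the system \cite[Theorem 5.5]{kuzqfib}. Otherwise $\M=\O(n-2m-2)$ is non-trivial, and Theorem \ref{main3} reduces us to $S$-linear equivalences. The total space $\Q$ is smooth by Bertini's theorem.

There are singular fibers, so $n$ must be even. The loci $S_2$ and $S_3$ have codimensions $3$ and $6$. If $m\leqslant2$, then $S_2=\emptyset$ and the double cover of $\P^m$ is a model.

Let $m\geqslant4$. The pairs consisting of a quadric and an isotropic subspace of dimension $n/2+1$ form a projective bundle over a Grassmannian. The open subset where the corank is $2$ surjects onto the cover $\wt S_2$ of the complete linear system, which is therefore irreducible. Since $\dim S_2=m-3\geqslant1$, the cover for a general $\P^m$ is also irreducible \cite[Th\'eor\`eme 6.3]{jou}. So it has no section, and there is no model.

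Let $m=3$. Then $S_3=\emptyset$ and $S_2$ is finite and non-empty, so a model exists. By Theorem \ref{main2}, no model is a scheme if $\wt S$ is $\mathbb Q$-factorial. It suffices to show that $\Cl(\wt S)$ has rank one.

Let $W$ be the discriminant double cover of the complete linear system. It is normal, and its ramification divisor is irreducible. The complement of this divisor is homogeneous under $\mathrm{SL}_n$, with a stabilizer that contains $\mathrm{SO}_n$ with finite index. The stabilizer has finitely many characters, so the complement has finite Picard group. Hence $\Cl(W)$ has rank one. By \cite[Theorem 1]{rs}, the class group of a normal projective variety of dimension at least $4$ restricts isomorphically to a general member of an ample base-point-free linear system. Applying this repeatedly gives $\Cl(\wt S)\cong\Cl(W)$.
\end{proof}

\begin{remark}
Thus a general web of quadric surfaces is another counterexample to the conjecture, although it has a model that is an algebraic space. For $n=2m+2$ with $m\geqslant4$, the category $\A_\Q$ is the derived category of a smooth projective variety, while the proof shows that it has no model over $\P^m$. So Theorem \ref{main3} is false without the hypothesis on $\M$.
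\end{remark}

\begin{remark}\label{char2}
The theorem of Cheng and Olander holds in characteristic $2$, but its converse does not. In that characteristic, the double plane $\{x_0^2=0\}\subset\P^3$ has a commutative even Clifford algebra $\B$. So its residual category is $\D(\Spec\B)$, although its corank is $3$.
\end{remark}

\appendix
\section{Twisted algebraic spaces}\label{app}
This appendix supplies the general facts on derived categories used above.

Let $Y$ be a noetherian algebraic space and let $\alpha\in H^2_{\text{\'et}}(Y,\mathbb G_m)$. The category $\Dqc(Y,\alpha)$ is compactly generated, its compact objects are the perfect complexes, and every closed subset of $Y$ is the support of an untwisted perfect complex \cite[Theorem A and \S9]{hr}. Tensoring with a generator gives twisted perfect complexes with prescribed support. Testing against simple objects at closed points gives the following criterion.

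\begin{itemize}
\item[(P)] An object $F$ of $\D(Y,\alpha)$ or of $\D(S,\B)$ is perfect if and only if, for every object $F'$, we have $\Hom(F,F'[i])=0$ for $i\gg0$.
\end{itemize}

\begin{prop}\label{equiv}
For a twisted algebraic space $(Y,\alpha)$ over $S$, the following are equivalent.
\begin{enumerate}
\item There is an $S$-linear equivalence $\D(Y,\alpha)\cong\D(S,\B)$.
\item There is an $S$-linear equivalence $\Dqc(Y,\alpha)\cong\Dqc(S,\B)$.
\item There is a complex $T$ such that $(Y,\alpha,T)$ is a model.
\end{enumerate}
\end{prop}
\begin{proof}
By (P), an equivalence as in (1) restricts to perfect complexes. Passing to ind-objects gives (2). Given (2), let $T$ correspond to $\B$. An $S$-linear equivalence preserves Hom objects relative to $S$ and localizes to open subsets of $S$. This gives (3).

Assume (3). The functor $\Phi=Rf_*R\sHom(T,-)$ is $S$-linear and takes values in $\B$-modules. By \eqref{bc} it is an equivalence over each affine open, so (2) holds. By Lemma \ref{proper}, $\Phi$ sends $\D(Y,\alpha)$ into $\D(S,\B)$.

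It remains to show that $F$ is bounded and coherent whenever $\Phi F$ is. We may assume that $S$ is affine. As noted after \eqref{bc}, $F$ is pseudo-coherent. Let $G$ be a perfect generator of $\Dqc(Y)$. Then $G\otimes T$ lies in the thick subcategory generated by $T$, so
\[
\RHom(G,T^\vee\otimes F)=\RHom(G\otimes T,F)
\]
is bounded. A perfect generator detects boundedness \cite[Derived Categories of Spaces, Detecting boundedness]{stacks}, so $T^\vee\otimes F$ is bounded. Since $T$ has full support, $\O_Y$ lies \'etale locally in the thick subcategory generated by $T^\vee$ \cite{nee}. Hence $F$ is bounded.
\end{proof}

\begin{lemma}\label{center}
Let $Y$ be a separated noetherian algebraic space over $\kk$. Let $T$ be a perfect generator of $\Dqc(Y,\alpha)$ with $\Hom(T,T[i])=0$ for $i\neq0$. Then $H^0(Y,\O_Y)$ maps isomorphically onto the center of $B=\End(T)$.
\end{lemma}
\begin{proof}
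As in \cite[Lemma 3.4.1]{bvdb}, the complex $T^\vee\boxtimes T$ is a compact generator of $\Dqc(Y\times_\kk Y,\alpha^{-1}\boxtimes\alpha)$. By the K\"unneth formula, it identifies this category with $\DD(B^{\mathrm{op}}\otimes_\kk B)$. The twist is canonically trivial on the diagonal, so the structure sheaf of the diagonal is an object of this category. It corresponds to $\RHom(T,T)$, which is the diagonal bimodule $B$. The endomorphism rings of these two objects are $H^0(Y,\O_Y)$ and the center of $B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{add} N. Addington. The derived category of the intersection of four quadrics. arXiv:0904.1764.
\bibitem{aah} A. Aramova, L. Avramov, and J. Herzog. Resolutions of monomial ideals and cohomology over exterior algebras. \emph{Trans. Amer. Math. Soc.} 352, 2000.
\bibitem{abb} A. Auel, M. Bernardara, and M. Bolognesi. Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems. \emph{J. Math. Pures Appl.} 102, 2014.
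\bibitem{bkn} B. Boe, J. Kujawa, and D. Nakano. Cohomology and support varieties for Lie superalgebras. \emph{Trans. Amer. Math. Soc.} 362, 2010.
\bibitem{bo} A. Bondal and D. Orlov. Reconstruction of a variety from the derived category and groups of autoequivalences. \emph{Compositio Math.} 125, 2001.
\bibitem{bvdb} A. Bondal and M. Van den Bergh. Generators and representability of functors in commutative and noncommutative geometry. \emph{Mosc. Math. J.} 3, 2003.
\bibitem{buch} R.-O. Buchweitz. \emph{Maximal Cohen--Macaulay modules and Tate cohomology}. Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem{co} R. Cheng and N. Olander. Derived categories of quadric bundles and moduli stacks of spinor sheaves. arXiv:2602.20263.
\bibitem{hr} J. Hall and D. Rydh. Perfect complexes on algebraic stacks. \emph{Compos. Math.} 153, 2017.
\bibitem{jou} J.-P. Jouanolou. \emph{Th\'eor\`emes de Bertini et applications}. Progr. Math. 42, Birkh\"auser, 1983.
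\bibitem{keller} B. Keller. Deriving DG categories. \emph{Ann. Sci. \'Ecole Norm. Sup.} 27, 1994.
\bibitem{kuzqfib} A. Kuznetsov. Derived categories of quadric fibrations and intersections of quadrics. \emph{Adv. Math.} 218, 2008.
\bibitem{kuzline} A. Kuznetsov. Scheme of lines on a family of 2-dimensional quadrics: geometry and derived category. \emph{Math. Z.} 276, 2014.
\bibitem{mos} R. Moschetti. The derived category of a non generic cubic fourfold containing a plane. \emph{Math. Res. Lett.} 25, 2018.
\bibitem{nee} A. Neeman. The chromatic tower for $D(R)$. \emph{Topology} 31, 1992.
\bibitem{rs} G. V. Ravindra and V. Srinivas. The Grothendieck--Lefschetz theorem for normal projective varieties. \emph{J. Algebraic Geom.} 15, 2006.
\bibitem{stacks} The Stacks Project Authors. \emph{The Stacks Project}. \url{https://stacks.math.columbia.edu}.
\bibitem{xie} F. Xie. Residual categories of quadric surface bundles. arXiv:2203.01031.
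\end{thebibliography}
\end{document}
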